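\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{cor}[thh]{Corollary}
\newtheorem{prop}[thh]{Proposition}
\newtheorem{rem}[thh]{Remark}

\newcommand{\der}{\partial}
\newcommand{\dem}{{\em Proof: }}
\newcommand{\qed}{\begin{flushright} $\blacksquare$\end{flushright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\title{Gaps in the degrees of the inverses \\ of polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degrees $d$ and $e$ of a polynomial automorphism of $K^3$ and of
its inverse satisfy $e\leq d^2$ and $d\leq e^2$. For Cremona
transformations, these are known to be the only restrictions. We show
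that this is false for polynomial automorphisms. When $d$ is prime, we
list all the values $e>d^2-d$ that occur; for instance, no automorphism
of degree $5$ has an inverse of degree $23$. When all the prime factors
of $d$ exceed $2\delta$, we prove that $e=d^2-\delta$ occurs if and
only if $\delta$ is a perfect square.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero.
For a nonzero polynomial $P$ of $K[x,y,z]$, we write $\deg P$ for its
total degree and $\bar P$ for its homogeneous part of highest degree.
The degree of an automorphism $\Phi=(f,g,h)$ of $K^3$ is the largest of
the degrees of $f,g,h$. By a theorem of Gabber (see \cite{BCW}), we
have:
$$
\deg \Phi^{-1}\leq (\deg \Phi)^2 \quad \mbox{and} \quad
\deg \Phi\leq (\deg \Phi^{-1})^2\; .
$$
The first inequality is an equality for $(x,y+x^d,z+y^d)$. Does every
pair of integers which satisfies these two inequalities come from an
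automorphism? For birational maps of $\PP^3$, the same inequalities
hold and the answer is yes (see \cite{Pa}), although gaps appear among
monomial maps of projective spaces (see \cite{Jo}). For polynomial
automorphisms, Gabber's bound has been studied over more general rings
(see \cite{CWY}), degree $3$ is classified (see \cite{BvS}), and much
is known on the degrees of the components in the tame case (see
\cite{Ka}). To our knowledge, however, the question above had no answer
so far. We answer it in the negative.

\begin{df}
Let $\Phi=(f,g,h)$ be an automorphism of $K^3$, and set $d=\deg\Phi$
and $e=\deg\Phi^{-1}$. The pair $(d,e)$ is the {\em bidegree} of
$\Phi$, and the integer $\delta=d^2-e$ is its {\em defect}. We say that
$\Phi$ {\em has a linear component} if some linear combination of
$f,g,h$ has degree $1$.
\end{df}
The examples of section \ref{examples} show that, for $e\geq d$, a pair
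can only be missing if $d^2-e=O(d^{3/2})$. So we look at automorphisms
of small defect, with no tameness assumption. Using the estimates of
sections \ref{plane} and \ref{relations}, we prove in sections
\ref{first} and \ref{second} the two results below.

\begin{thh}\label{linear}
Let $\Phi$ be an automorphism of $K^3$ of degree $d\geq 5$ and defect
$\delta>0$. Assume that one of the following conditions holds:
\begin{description}
\item[{\rm (i)}] $d$ is prime and $\delta<d$;
\item[{\rm (ii)}] every prime factor of $d$ is greater than $2\delta$.
\end{description}
Then $\Phi$ has a linear component.
\end{thh}

\begin{thh}\label{fibred}
Let $d\geq 3$ and $0<\delta<d$ be integers. There exists an
automorphism of $K^3$ of degree $d$ and defect $\delta$ which has a
linear component if and only if:
\begin{equation}\label{formula}
\delta=i^2+(d-i)-\gamma\, , \quad \mbox{where $1\leq i<d$ and $\gamma$
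is a positive divisor of $d-i$.}
\end{equation}
\end{thh}
The second of these results rests on a property of degenerations of
embedded lines, established in section \ref{lines}. In section
\ref{third}, we put the two theorems together and obtain:

\begin{thh}\label{prime}
Let $d$ be a prime number and let $0\leq \delta<d$. Then
$(d,d^2-\delta)$ is the bidegree of an automorphism of $K^3$ if and
only if $\delta$ is zero or of the form {\rm (\ref{formula})}.
\end{thh}
The defects smaller than $d$ are thus $0,1,3,4$ for $d=5$, and
$0,1,4,7,9,10,11,12$ for $d=13$. Since (\ref{formula}) implies
$i^2\leq\delta$, the usual bound on the number of divisors shows that
there are only $O(d^{1/2+\varepsilon})$ of them, for any
$\varepsilon>0$. So almost all the integers between $d^2-d$ and $d^2$
are missed when $d$ is a large prime. For a fixed defect, we get the
following

\begin{cor}\label{squares}
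Let $\delta\geq 0$, and let $d\geq 2$ be an integer whose prime factors
are all greater than $2\delta$. Then $(d,d^2-\delta)$ is the bidegree
of an automorphism of $K^3$ if and only if $\delta$ is a perfect
square.
\end{cor}
Some condition on $d$ is needed here (see Remark \ref{composite}). We
do not know whether it is enough to take $d$ large with respect to
$\delta$, and we do not determine the whole set of bidegrees.

\section{A few examples}\label{examples}

We begin with the values announced in Theorem \ref{fibred}.

\begin{lem}\label{exist}
Let $d\geq 2$ and let $\delta$ be of the form {\rm (\ref{formula})}.
Then there exists an automorphism of degree $d$ and defect $\delta$
which has a linear component.
\end{lem}
\dem Write $d-i=n\gamma$ and set:
$$
y_1=y+z^{\gamma},\quad z_1=z+xy_1^n,\quad y_2=y_1+x^{i-1}z_1,\quad
z_2=z_1+x^d\; .
$$
Then $(x,y_2,z_2)$ is an automorphism, and $y_2,z_2$ have degree $d$.
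Its inverse is given by:
$$
z_1=z_2-x^d,\quad y_1=y_2-x^{i-1}z_1,\quad z=z_1-xy_1^n,\quad
y=y_1-z^{\gamma}\; .
$$
As polynomials in $x,y_2,z_2$, these have degrees $d$, $d+i-1$,
$n(d+i-1)+1$ and $(d-i)(d+i-1)+\gamma$. The last number is the largest,
and it is equal to $d^2-\delta$. \qed

Away from Gabber's bound, triangular automorphisms leave no gap.

\begin{lem}
If $1\leq d\leq e$ and $\sqrt e\leq d-\sqrt{2d}-2$, then $(d,e)$ is a
bidegree.
\end{lem}
\dem For $e=d$, take $(x,y,z+x^d)$. For $e>d$, set
$N=\lceil\sqrt e\,\rceil$, $t=\lceil\sqrt{N^2-e}\,\rceil$ and
$r=e-N^2+t^2$, so that $0\leq r\leq 2t$. The assumptions give
$3\leq N\leq d$. Since $N^2-e\leq 2N-2$, we get $t<N$ and
$N+t<\sqrt e+\sqrt{2d}+2\leq d$. Hence the automorphism:
$$
(x,\; y+x^{N+t},\; z+x^ry^{N-t}+x^d)
$$
has degree $d$, and its inverse has degree $(N+t)(N-t)+r=e$. \qed

\begin{rem}\label{composite}
Every integer $\delta\geq 2$ is a defect in degree $d=\delta^2$.
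Indeed, set $y_1=y+z^{\delta-1}$, $f=z+xy_1^{\delta+1}$,
$g=y_1+x^{\delta}$ and $h=x+g^{\delta}$. Then $(f,g,h)$ is an
automorphism of degree $\delta^2$. As polynomials in $f,g,h$, the
elements $x,y_1,z,y$ have degrees $\delta$, $\delta^2$,
$\delta^3+\delta^2+\delta$ and $\delta^4-\delta$.
\end{rem}

\section{Some facts about general planes}\label{plane}

Let $\Phi=(f,g,h)$ be an automorphism of bidegree $(d,e)$ and defect
$\delta$. We denote by $T_1,T_2,T_3$ the coordinates of the target
space, and by $W$ the vector space spanned by the homogeneous parts of
degree $d$ of $f,g,h$. Fix a general plane $\Pi$ of $K^3$. It is the
graph of an affine function of $x,y$, so $x,y$ are coordinates on it.
The surface $\Phi(\Pi)$ is defined by a general affine combination of
the components of $\Phi^{-1}$, hence it has degree $e$.

\begin{lem}\label{pencil}
If $\delta<d$, then $\dim W\geq 2$.
\end{lem}
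\dem Otherwise we may assume, after a linear change in the target, that
$g$ and $h$ have degree $<d$. A general line of the target meets
$\Phi(\Pi)$ in $e$ points. It is given by two affine equations, one of
which does not involve $T_1$. On $\Pi$, they define curves of degrees
at most $d$ and $d-1$. By B\'ezout's Theorem, $e\leq d(d-1)$, that is,
$\delta\geq d$. \qed

Assume from now on that $\dim W\geq 2$. Let $H$ be the greatest common
divisor of the elements of $W$, and set $k=\deg H$. Embed $\Pi$ in
$\PP^2$, with line at infinity $L$. The restrictions of $1,f,g,h$ to
$\Pi$ span a linear system of curves of degree $d$ without fixed
component, whose base points lie over $L$. Let
$\pi:X\rightarrow\PP^2$ be the blow-up of all its base points $p_i$,
including the infinitely near ones. Denote by $\mu_i$ the multiplicity
of the system at $p_i$, and by $E_i$ the total transform on $X$ of the
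exceptional curve of $p_i$. Then $\psi=(1:f:g:h)$ is a morphism from
$X$ to $\PP^3$, birational onto the closure of $\Phi(\Pi)$, and the
pull-back of a plane has class:
$$
M=d\,\pi^*L-\sum_i\mu_iE_i\; .
$$
For an irreducible curve $D$ contracted by $\pi$, let $\tau_D\geq 1$
and $v_D\geq 1$ be the coefficients of $D$ in $\pi^*L$ and in
$\sum\mu_iE_i$, and set $r_D=M\cdot D\geq 0$. We call $D$
{\em dicritical} if $r_D>0$. In this case $\psi(D)$ is a curve, whose
degree divides $r_D$. For a polynomial $P$, let $o_D(P)$ be the order
of the pole of $P|_\Pi$ along $D$, a zero being counted negatively. By
construction:
\begin{equation}\label{poles}
o_D(P)\leq \tau_D\deg P \quad \mbox{and} \quad
d_D:=\max\{0,o_D(f),o_D(g),o_D(h)\}=d\tau_D-v_D\; .
\end{equation}

\begin{lem}\label{sums}
We have $\delta=\sum_D r_Dv_D$ and $k=\sum_D r_D\tau_D$. Moreover,
$v_D\geq r_D\tau_D$ for every $D$.
\end{lem}
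\dem Since $e=M^2=d^2-\sum\mu_i^2$ and $M\cdot E_i=\mu_i$, we find
$\delta=M\cdot\sum\mu_iE_i=\sum r_Dv_D$.

Let $L'$ be the strict transform of $L$. The restriction of $\psi$ to
$L'$ is given by the elements of $W$ divided by $H$. These forms have
degree $d-k$, and no common zero on the general line $L$. So
$M\cdot L'=d-k$, and $\sum r_D\tau_D=M\cdot(\pi^*L-L')=k$.

Finally, suppose that $D$ comes from the blow-up of $p_j$, and let
$c_i$ be its coefficient in $E_i$. If $c_i>0$, then $p_j$ is equal or
infinitely near to $p_i$, whence $\mu_i\geq\mu_j=M\cdot E_j\geq r_D$.
Thus $v_D=\sum\mu_ic_i\geq r_D\sum c_i$. As $\pi^*L-L'$ is the sum of
some of the $E_i$, we also have $\sum c_i\geq\tau_D$. \qed

\section{On the degree of a relation}\label{relations}

In this section, $\Phi=(f,g,h)$ is an automorphism of degree $d\geq 2$
such that $f$ and $g$ have degree $d$, and $\bar f,\bar g$ are not
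proportional. Since binary forms split into linear factors, $\bar f$
and $\bar g$ are algebraically independent. We use the following
notation:
\begin{itemize}
\item $a=\deg h$, $c=\gcd(a,d)$, $b=d/c$ and $\nabla=2d+a-3$;
\item $w$ is the weighted degree on $K[T_1,T_2,T_3]$ for the weights
$d,d,a$, and $\tilde P$ is the part of highest weight of a polynomial
$P$;
\item $I$ is the prime ideal of all $P$ such that
$P(\bar f,\bar g,\bar h)=0$;
\item $\der$ is the derivation $\der/\der h$ of $K[x,y,z]=K[f,g,h]$.
\end{itemize}
For $P\neq 0$ we have $\deg P(f,g,h)\leq w(P)$, with equality exactly
when $\tilde P\notin I$. Up to a nonzero constant, $\der Q$ is the
Jacobian determinant of $f,g,Q$. Therefore:
\begin{equation}\label{jacobian}
\deg \der^{\nu}Q\leq \deg Q+\nu(2d-3) \quad \mbox{for all }
Q\in K[x,y,z] \mbox{ and } \nu\geq 0\; .
\end{equation}
The use of (\ref{jacobian}) to bound degrees from below goes back to
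Shestakov and Umirbaev \cite{SU}, and was developed by Kuroda \cite{Ku}
and V\'en\'ereau \cite{Ve}. The bound $w(R)\leq\nabla+1$ in the next
lemma is due to Bonnet and V\'en\'ereau \cite{BV}. We repeat their
argument, because we need to discuss the case of equality.

\begin{lem}\label{firstrel}
The ideal $I$ is generated by an irreducible weighted homogeneous
polynomial $R\in K[T_1,T_2,T_3^b]$, which involves $T_3$ and is not
divisible by $T_3$. We have $w(R)\in\{d,2d\}$ and $w(R)\leq\nabla+1$.
If $a\geq 2$, then $w(R)\leq\nabla$.
\end{lem}
\dem Let $\ell$ be a linear form in $x,y,z$ which is not in $K+Kh$, and
write $\ell=P(f,g,h)$. Then $w(P)\geq 2$, so $\tilde P\in I$. Thus $I$
is nonzero and meets $K[T_1,T_2]$ trivially. It has height one, and is
generated by an irreducible weighted homogeneous polynomial $R$ which
involves $T_3$. As $\bar h\neq 0$, $R$ is not divisible by $T_3$. So
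$d$ divides $w(R)$, and all the exponents of $T_3$ in $R$ are multiples
of $b$.

Write $\tilde P=R^\nu S$, with $\nu\geq 1$ and $S\notin I$. Modulo $R$,
the polynomial $\der^\nu\tilde P/\der T_3^\nu$ is equal to
$\nu!\,S\,(\der R/\der T_3)^\nu$, so it is not in $I$. It follows that
$\deg\der^\nu\ell=w(P)-\nu a$, and (\ref{jacobian}) gives:
$$
1\geq w(P)-\nu\nabla=\nu\,(w(R)-\nabla)+w(S)\; .
$$
Hence $w(R)\leq\nabla+1<3d$.

Suppose that $a\geq 2$ and $w(R)=\nabla+1$. Then the above applies to
every nonzero linear form, and shows that $\tilde P$ is always a scalar
multiple of $R$. This is absurd, since these multiples cancel in a
suitable nonzero combination of $x$ and $y$. \qed

We now go one step further, and apply the same method after adjoining
$R(f,g,h)$ as a fourth generator.

\begin{prop}\label{secondrel}
Assume that $a\geq 2$. Let $R^+$ be the sum of $R$ and of any
polynomial of smaller weight. Set $u=R^+(f,g,h)$, $q=\deg u$ and
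$\eta=w(R)-q$, so that $q,\eta\geq 1$. Then $\bar u$ is algebraic over
$K(\bar f,\bar g,\bar h)$, and its degree $n$ over this field
satisfies:
$$
nq\leq\nabla-\eta+1 \quad \mbox{and} \quad nq\equiv 0 \pmod c\; .
$$
\end{prop}
\dem Extend $w$ to $K[T_1,T_2,T_3,U]$ by giving $U$ the weight $q$.
Take a linear form $\ell\notin K+Ku$, and write $\ell=P(f,g,h,u)$ with
$w(P)$ as small as possible. Then $w(P)\geq 2$, and so $\bar u$ is a
root of:
$$
\chi(U)=\tilde P(\bar f,\bar g,\bar h,U)\; .
$$
If $\chi$ were zero, we would have $\tilde P=RS$, and $P-(R^+-U)S$
would be an expression of $\ell$ of smaller weight. So $\chi\neq 0$ and
$\bar u$ is algebraic. Let $\nu\geq 1$ be its multiplicity as a root of
$\chi$. Then $\chi$ has degree at least $\nu n$, whence
$w(P)\geq\nu nq$.

The derivation $\der$ lifts to the derivation:
$$
\Delta=\frac{\der}{\der T_3}+\frac{\der R^+}{\der T_3}\,
\frac{\der}{\der U}
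$$
of $K[T_1,T_2,T_3,U]$. As $\eta>0$, its part of highest weight is
$(\der R/\der T_3)\,\der/\der U$, of weight $\eta-a$. So
$\Delta^\nu P$ is the sum of
$(\der R/\der T_3)^\nu\,\der^\nu\tilde P/\der U^\nu$ and of terms of
smaller weight. This first term does not vanish at
$(\bar f,\bar g,\bar h,\bar u)$. Consequently
$\deg\der^\nu\ell=w(P)+\nu(\eta-a)$, and (\ref{jacobian}) gives:
$$
1\geq w(P)-\nu(\nabla-\eta)\geq\nu\,(nq-\nabla+\eta)\; .
$$
This proves the inequality.

Let $\zeta$ be a primitive $c$-th root of unity. Multiplying $x,y,z$ by
$\zeta$ fixes $\bar f,\bar g,\bar h$ and multiplies $\bar u$ by
$\zeta^q$. Thus $\bar u$ and $\zeta^q\bar u$ have the same minimal
polynomial. A comparison of the constant terms yields $\zeta^{nq}=1$.
\qed

\section{Proof of the first Theorem}\label{first}

Let $\Phi$ be as in Theorem \ref{linear}. Under either assumption, $d$
is odd and $\delta<d$. By Lemma \ref{pencil}, a linear change in the
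target puts us in the situation of section \ref{relations}, with $a<d$
if $\dim W=2$, and with $a=d$ if $\dim W=3$. We suppose that $a\geq 2$,
and we look for a contradiction. In both cases, a dicritical curve will
bound the degree of $u$ from below, while Proposition \ref{secondrel}
bounds it from above.

\subsection{The case when $\dim W=2$}

Write $w(R)=jd$, with $j\in\{1,2\}$. By Lemma \ref{firstrel}, we have
$ab\leq jd\leq\nabla$. Since $ad-\nabla=(a-2)(d-1)+1$ is positive, $b$
is different from $d$. So $1<c\leq a<d$, the integer $d$ is not prime,
and assumption (ii) holds. Then $b$ and $c$ are at least $3$ and
greater than $2\delta$. In particular:
\begin{equation}\label{small}
a\leq jd/3 \quad \mbox{and} \quad \delta<d/6\; .
\end{equation}
As $\delta>0$, Lemma \ref{sums} provides a dicritical curve $D$, and
$1\leq v_D\leq\delta$. From (\ref{poles}) and (\ref{small}), we get:
$$
d_D\geq\tau_D(d-\delta)>\tau_Da\geq o_D(h)\; .
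$$
So $\psi(D)$ is the line $T_3=0$ of the plane at infinity. It follows
that every nonzero binary form of degree $l$ in $f,g$ has a pole of
order exactly $ld_D$ along $D$.

Take $R^+=R$ in Proposition \ref{secondrel}, and write
$u=\sum_l h^{bl}R_l(f,g)$, where $R_l$ is a binary form of degree
$j-la/c$ and $R_0\neq 0$. Whenever $R_l\neq 0$, we have:
$$
o_D\big(h^{bl}R_l(f,g)\big)=jd_D+l\Big(b\,o_D(h)-\frac{a}{c}\,d_D\Big)\; .
$$
The integer $b$ is coprime to $a/c$. By (ii), it is also coprime to
$d_D=d\tau_D-v_D$. So the factor of $l$ in this formula is not zero,
and the terms of $u$ have pairwise distinct orders along $D$. Hence
$jd_D\leq o_D(u)\leq\tau_Dq$, which gives:
$$
1\leq\eta=jd-q\leq jv_D/\tau_D\leq j\delta\; .
$$
By (ii) again, $\eta$ is coprime to $c$, and so is $q$. Proposition
\ref{secondrel} then shows that $c$ divides $n$. Thus $n\geq 3$ and
$3(jd-\eta)\leq 2d+a-2-\eta$. Together with (\ref{small}), this leads
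to:
$$
(3j-2)\,d<a+2\eta<2jd/3\; ,
$$
which is false for $j=1$ and for $j=2$.

\subsection{The case when $\dim W=3$}

Here $c=d$, and $R$ is not linear, so it is an irreducible quadratic
form. After a linear change in the target, $R=T_3^2-T_1T_2$. Writing
$\bar h/\bar f=t/s$ in lowest terms, we find:
$$
\bar f=Hs^2,\quad \bar g=Ht^2,\quad \bar h=Hst\; ,
$$
where $s,t$ are coprime forms of the same degree $\sigma\geq 1$. In
particular, $k=d-2\sigma$ is odd. By Lemma \ref{sums}, at least one of
the $r_D$ is odd.

Choose $R^+=R+\lambda$, where the linear form $\lambda(T_1,T_2,T_3)$
makes $q=\deg u$ as small as possible. We have $\eta=2d-q$, and
Proposition \ref{secondrel} reads:
\begin{equation}\label{conic}
(n-1)\,q\leq d-2 \quad \mbox{and} \quad nq\equiv 0\pmod d\; .
\end{equation}
We claim that:
\begin{equation}\label{odd}
2v_D\geq\eta\,\tau_D \quad \mbox{whenever $r_D$ is odd.}
\end{equation}
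This is clear if $d_D=0$. If $d_D>0$, then $\psi(D)$ is a curve of odd
degree in the plane at infinity, so it is not the conic $R=0$.
Therefore $2d_D=o_D(u)\leq\tau_Dq$, which is (\ref{odd}).

If $q>d$, then $d$ does not divide $q$, so $n\geq 2$ and (\ref{conic})
fails. Thus $q\leq d$ and $\eta\geq d$. Now (\ref{odd}) gives
$2\delta\geq d$, which excludes (ii). So $d$ is prime. If $q<d$, then
$d$ divides $n$, and (\ref{conic}) fails again. We are left with
$q=\eta=d$ and $n=1$.

In this last case, $\bar u$ is a form of degree $d$ which lies in
$K(\bar f,\bar g,\bar h)$. It is then a quotient of two homogeneous
polynomials in $\bar f,\bar g,\bar h$, so that:
$$
\bar u=H\,\frac{N_1(s,t)}{N_2(s,t)}\; ,
$$
where $N_1,N_2$ are coprime binary forms and $\deg N_1=\deg N_2+2$. If
$N_2$ were constant, $\bar u$ would belong to $W$, against the
minimality of $q$. So $N_2(s,t)$ has degree at least $\sigma$. Being
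coprime to $N_1(s,t)$, it divides $H$, and therefore $k\geq\sigma$.
Equality would give $d=3\sigma$, whereas $d$ is a prime $\geq 5$. Hence
$k\geq\sigma+1$, that is, $3k\geq d+2$.

Let $k_1\geq 1$ be the sum of the $r_D\tau_D$ for which $r_D$ is odd.
For these curves, (\ref{odd}) gives $v_D\geq d\tau_D/2$. For the other
dicritical curves, Lemma \ref{sums} gives $v_D\geq 2\tau_D$. We
conclude that:
$$
\delta=\sum_Dr_Dv_D\geq\frac d2\,k_1+2(k-k_1)\geq\frac d2+2(k-1)
\geq\frac{7d-4}{6}>d\; .
$$
This contradiction completes the proof of Theorem \ref{linear}. \qed

\section{On degenerations of embedded lines}\label{lines}

Let $\kk$ be a field of characteristic zero. The Abhyankar-Moh Theorem
(see \cite{AM}) asserts that {\em if $A,B\in\kk[y]$ are nonconstant,
$\kk[A,B]=\kk[y]$ and $\deg B\leq\deg A$, then $\deg B$ divides
$\deg A$}. The next lemma is a standard consequence. It says that $B$
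is, up to a constant, an approximate root of $A$ in the sense of
Abhyankar and Moh.

\begin{lem}\label{root}
Let $A,B$ be monic, with $\kk[A,B]=\kk[y]$, $B(0)=0$ and
$\deg B<\deg A$. Set $n=\deg A/\deg B$. Then $A=P(B)+C$, where $P$ is
monic of degree $n$, $\deg C<\deg B$ and $C(0)=0$. Moreover, $B$ is the
sum of the terms of positive degree of the series
$A^{1/n}=y^{\deg B}+\cdots\in\kk((1/y))$.
\end{lem}
\dem Subtracting from $A$ a polynomial in $B$ does not change
$\kk[A,B]$. By the Abhyankar-Moh Theorem, we can lower the degree in
this way until it is less than $\deg B$. This gives $P$ and $C$. Since
$n\geq 2$, there is a constant $\beta$ such that $A-(B+\beta)^n$ has
degree less than $(n-1)\deg B$. Then $A^{1/n}=B+\beta+O(1/y)$. \qed

Let ${\cal O}=K[\xi]_{(\xi)}$, and let $\ord$ be the $\xi$-adic
valuation, extended to an algebraic closure $\kk$ of $K(\xi)$. A
polynomial $A$ over $\kk$ is {\em integral} if its coefficients have
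valuation $\geq 0$. We then denote by $A_0\in K[y]$ its reduction. In
Lemma \ref{root}, if $A$ is integral, then so is $B$ by the binomial
formula, and so are $P$ and $C$ by Euclidean division.

\begin{prop}\label{degen}
Let $f,g\in{\cal O}[y]$ be such that $K(\xi)[f,g]=K(\xi)[y]$, and such
that $f_0,g_0$ have no common zero in $K$. Assume that
$m=\max\{\deg f,\deg g\}\geq 2$, and that the least valuation $\kappa$
of the coefficients of $y^m$ in $f$ and $g$ is positive. Let $\rho$ be
the resultant of $f$ and $g$, both viewed as polynomials of degree $m$.
Then:
\begin{description}
\item[{\rm (i)}] $\ord\rho\geq\kappa m/2$;
\item[{\rm (ii)}] if $\kappa=1$ and $\ord\rho<m$, then $m-\ord\rho$
divides $m$.
\end{description}
\end{prop}
\dem The action of ${\rm GL}_2({\cal O})$ on $(f,g)$ preserves the
assumptions, as well as $\kappa$ and $\ord\rho$. So we may assume that
$m'=\deg g<m$, and that the leading coefficient $\alpha$ of $f$ has
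valuation $\kappa$. Replacing $f$ by $f+g$ if necessary, we may also
assume that $f_0\neq 0$. As $m\geq 2$, $g$ is not constant, and $m=nm'$
for some integer $n\geq 2$. If $y_1,\dots,y_m$ are the roots of $f$,
then:
\begin{equation}\label{res}
\pm\rho=\alpha^{m-m'}\Res(f,g)=\alpha^m\,g(y_1)\cdots g(y_m)\; .
\end{equation}
The first equality proves (i).

Assume now that $\kappa=1$, and set $s=m-\deg f_0\geq 1$. By the Newton
polygon, $f$ has $m-s$ roots of valuation $\geq 0$, and $s$ roots of
valuation $-1/s$, say $y_1,\dots,y_s$. Since $f_0$ and $g_0$ have no
common zero, $g$ has valuation $0$ at the roots of the first kind. So
(\ref{res}) gives:
\begin{equation}\label{large}
\ord\rho=m+\ord g(y_1)+\cdots+\ord g(y_s)\; .
\end{equation}
Choose $\theta\in\kk$ with $\theta^s=\xi$. Let $A$ and $B$ be the monic
scalar multiples of $f(y/\theta)$ and $g(y/\theta)-g(0)$. Then $A$ is
integral, and $A_0=y^m+\varepsilon y^{m-s}$ with $\varepsilon\in K^*$.
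Write $m'=js+\gamma$, where $j\geq 0$ and $1\leq\gamma\leq s$. By Lemma
\ref{root}, $B$ is integral and:
$$
B_0=\sum_{l=0}^{j}\binom{1/n}{l}\,\varepsilon^l\,y^{m'-ls}\; .
$$
None of the numbers $\binom{1/n}{l}$ is zero, since $1/n$ is not an
integer.

First, we show that $\gamma$ divides $m'$. This is obvious if $j=0$ or
$\gamma=s$, so assume that $j\geq 1$ and $\gamma<s$. The series
$A_0^{1/n}-B_0$ starts with a term of degree $\gamma-s$, hence:
$$
\deg(A_0-B_0^n)=(n-1)m'-(s-\gamma)\; .
$$
This number is not a multiple of $m'$, because $0<s-\gamma<m'$. Writing
$A=P(B)+C$ as in Lemma \ref{root}, we see that it must be the degree of
$C_0$. In particular, $C$ is not constant. As $\kk[B,C]=\kk[y]$, the
degree of $C$ is a proper divisor of $m'$, and the monic multiple of
$C$ is integral by Lemma \ref{root}. Since $C_0\neq 0$, it follows that
$\deg C=\deg C_0$. Thus $(n-1)m'-(s-\gamma)\leq m'/2$, which forces
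$n=2$ and $j=1$. Then $\deg C=2\gamma$, so $\gamma$ divides $m'$.

Second, we compute the right-hand side of (\ref{large}). Write
$g(y)-g(0)=\lambda B(\theta y)$, with $\lambda\in\kk$, and let
$\nu\in\mathbb{N}$ be the valuation of the coefficient of $y^\gamma$ in
$g$. Since $y^\gamma$ occurs in $B_0$, we have
$\ord\lambda=\nu-\gamma/s$. For $1\leq i\leq s$, the reduction $\omega$
of $\theta y_i$ satisfies $\omega^s=-\varepsilon$. Therefore:
$$
B_0(\omega)=\omega^{m'}\sum_{l=0}^j(-1)^l\binom{1/n}{l}
=(-1)^j\,\omega^{m'}\binom{1/n-1}{j}\neq 0\; ,
$$
and $g(y_i)-g(0)$ has valuation $\nu-\gamma/s$. If $\nu\geq 1$, then
$\ord g(y_i)\geq 0$ for all these $i$, and $\ord\rho\geq m$. If
$\nu=0$, then $\ord g(y_i)=-\gamma/s$, and $\ord\rho=m-\gamma$. This
proves (ii). \qed

\section{Proof of the second Theorem}\label{second}

By Lemma \ref{exist}, condition (\ref{formula}) is sufficient.
Conversely, let $\Phi=(f,g,h)$ have degree $d\geq 3$, defect
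$0<\delta<d$, and a linear component. After affine changes in the
source and in the target, we may assume that $h=x$. By Lemma
\ref{pencil}, we are in the situation of section \ref{relations}, with
$a=1$. Lemma \ref{firstrel} gives $w(R)\leq 2d-1$, hence $w(R)=d$. This
means that $x^d$ is a linear combination of $\bar f$ and $\bar g$.

We now restrict $f$ and $g$ to the general plane $\Pi$, and keep the
same names. Thus $f,g\in K[x,y]$ have degree at most $d$, and
$K[x,f,g]=K[x,y]$. Let $m\geq 1$ be the largest of their degrees in
$y$, and set $i=d-m$. To each point $t$ of $K\cup\{\infty\}$, we attach
two elements of ${\cal O}[y]$:
$$
\begin{array}{lll}
f^t=f(t+\xi,y), & g^t=g(t+\xi,y) & \mbox{if } t\in K, \\[2pt]
f^\infty=\xi^df(1/\xi,y/\xi), & g^\infty=\xi^dg(1/\xi,y/\xi)\; . &
\end{array}
$$
Each of these pairs generates $K(\xi)[y]$ over $K(\xi)$. Let $\kappa_t$
be the least valuation of the coefficients of $y^m$ in $f^t$ and $g^t$,
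and call $t$ {\em special} if $\kappa_t>0$. There are finitely many
special points, and there is none if $i=0$.

A general line $T_1=\lambda_1(T_3)$, $T_2=\lambda_2(T_3)$ of the target
meets $\Phi(\Pi)$ transversally in $e$ points, at none of which $T_3$
takes a special value. Replace $f$ and $g$ by $f-\lambda_1(x)$ and
$g-\lambda_2(x)$. This affects neither $m$, nor the $\kappa_t$, nor the
terms of degree $d$. The scheme $f=g=0$ now consists of $e$ reduced
points of $\Pi$, with nonspecial $x$-coordinates.

Let $\rho(x)\neq 0$ be the resultant of $f$ and $g$, viewed as
polynomials of degree $m$ in $y$, and let $\rho_t$ be that of $f^t$ and
$g^t$. We have $\rho_t=\rho(t+\xi)$ for $t\in K$, and
$\rho_\infty=\xi^{2md-m^2}\rho(1/\xi)$. Hence:
$$
\sum_{t\in K\cup\{\infty\}}\ord\rho_t=2md-m^2=d^2-i^2\; .
$$
If $t\in K$ is not special, then $\ord\rho_t$ is the number of common
zeros of $f,g$ on the line $x=t$. So these points contribute $e$ to the
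sum. If $t\in K$ is special, the reductions of $f^t,g^t$ have no common
zero, by our choice of the line. The same holds for $t=\infty$, since
the reductions are obtained by setting $x=1$ in the terms of degree
$d$, so that one of their linear combinations is $1$. In particular,
$\ord\rho_\infty=0$ if $\infty$ is not special. We arrive at:
$$
\delta=i^2+\sum_{t\ \rm special}\ord\rho_t\; .
$$
As $\delta>0$, we have $i\geq 1$. As $i^2\leq\delta<d$ and $d\geq 3$,
we have $m\geq 2$. So Proposition \ref{degen} applies at every special
point. Moreover:
$$
\sum_{t\ \rm special}\ord\rho_t=\delta-i^2<d-i=m\; .
$$
By Proposition \ref{degen} (i), the sum of the $\kappa_t$ is at most
$1$. If there is no special point, then $\delta=i^2$, which is
(\ref{formula}) with $\gamma=d-i$. Otherwise, there is a single special
point $t$, and $\kappa_t=1$. By Proposition \ref{degen} (ii), the
positive integer $\gamma=m-\ord\rho_t$ divides $m=d-i$, and
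$\delta=i^2+(d-i)-\gamma$. \qed

\section{Proof of the third Theorem and of the Corollary}\label{third}

{\it Proof of Theorem \ref{prime}}: The defect $0$ is attained by
$(x,y+x^d,z+y^d)$, and the other values by Lemma \ref{exist}. For
$d\geq 5$, Theorems \ref{linear} and \ref{fibred} show that there are
no further ones. For $d=2$ and $d=3$ there is nothing to exclude, since
every $\delta$ with $0<\delta<d$ is of the form (\ref{formula}) with
$i=1$. \qed

\noindent{\it Proof of Corollary \ref{squares}}: Note that $d>2\delta$.
We have just seen that the defect $0$ occurs. If $\delta=i^2$ with
$i\geq 1$, apply Lemma \ref{exist} with $\gamma=d-i$.

Conversely, let $\Phi$ have degree $d$ and defect $\delta$. We may
assume that $\delta\geq 2$, and then $d\geq 5$. By Theorems
\ref{linear} and \ref{fibred}, $\delta$ is of the form (\ref{formula}).
If $\gamma$ were a proper divisor of $d-i$, we would get
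$\delta\geq i^2+(d-i)/2>d/2$. So $\gamma=d-i$ and $\delta=i^2$. \qed

\end{document}
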